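# Onset of chaos in coupled map lattices with arbitrary defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusively coupled piecewise linear maps whose slopes vary arbitrarily from site to site. On one side of the linear stability boundary every orbit converges. On the other side we prove that, in dimensions one to three, orbits stay bounded throughout a layer whose width does not depend on the lattice size, the coupling or the arrangement of the defects. In this layer almost every orbit has entropy equal to the sum of the positive Lyapunov exponents. In dimensions six and higher no such uniform layer exists. The entropy near the onset of chaos is found for periodic, single and random defects.

## 1 Introduction

Coupled map lattices are among the simplest models of distributed active media. Rigorous results on their chaotic behaviour mostly concern weak coupling of maps that are already chaotic [1,2]. Stronger coupling has been treated in special cases, such as repellers of two coupled maps [3] and Bernoulli shifts with integer coupling matrices [4]. Less is known when the medium has defects and the instability is produced by the coupling itself.

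A convenient model is the piecewise linear discretization of a bistable reaction–diffusion equation. Its uniform version goes back to [5]. Rybalko and Loskutov [6] allowed two values of the slope. They found the boundary at which a Lyapunov exponent becomes positive, exactly for alternating defects and numerically for a single defect, and estimated it for other arrangements. They identified it with the boundary between regular and chaotic dynamics, provided that the motion is bounded.

This identification needs proof on both sides. A piecewise affine contraction can have positive entropy [7], and the general theorem on asymptotic periodicity [8] holds only for almost all parameters. On the unstable side, the results on entropy and physical measures of piecewise affine maps [7,9,10] presuppose a bounded invariant region. Here its existence is the main difficulty: the linear part is unstable and the nonlinearity is bounded, so large perturbations always escape. The spectrum also controls only Euclidean norms, and Schrödinger semigroups bounded in that norm can grow in the maximum norm [11].

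The present paper proves that the linear stability boundary is the true onset of chaos for every arrangement of defects. The main result is a bound on the motion beyond the boundary that is uniform in the size of the lattice in dimensions $d\le3$. We also construct defect patterns for which it fails when $d\ge6$. To our knowledge both results are new. The convergence and entropy arguments that accompany them adapt known methods, which are credited where they are used.

## 2 Lattices of piecewise linear maps with arbitrary defects

Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ with $N\ge3$, and let $\nu=N^d$. The model is
$$x_n(k+1)=G(x_n(k),\alpha_n,\gamma)+\varepsilon\sum_{m\sim n}\bigl(x_m(k)-x_n(k)\bigr),$$
$$G(x,\alpha,\gamma)=(1-2\alpha)x-\gamma+2\alpha\,\mathbf 1_{\{x\ge1/2\}} .$$
Here $\varepsilon>0$, $\gamma\in\mathbb R$, and the numbers $\alpha_n\ge a>0$ are arbitrary. The chains of [6] have $d=1$ and $\alpha_n\in\{\alpha,\beta\}$.

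Put $y=x-1/2$, and let $\sigma_n=1$ if $y_n\ge0$ and $\sigma_n=-1$ otherwise. Let $A=\operatorname{diag}(\alpha_n)$ and let $S$ be the adjacency matrix. With a prime denoting the next time step,
$$y'=Qy+F,\qquad F=A\sigma-\gamma\mathbf 1,\qquad Q=1-M,\qquad M=2A+2d\varepsilon-\varepsilon S. \tag{1}$$
We write $\|\cdot\|$ for the Euclidean and operator norms, $K_R=\{y:\sup_n|y_n|\le R\}$, and $|n|=\sum_i|n_i|$.

Since $M\ge2a$, the eigenvalues $\rho_s$ of $Q$ are less than $1$. Define
$$r=-\min_s\rho_s=\|M\|-1,\qquad h=\sum_s\log^+|\rho_s| .$$
Thus $h$ is the sum of the positive Lyapunov exponents, and $h>0$ exactly when $r>1$. The boundary studied in [6] is $r=1$.

### 2.1 Regular and chaotic regions

The sequence $\sigma(0),\sigma(1),\dots$ is the *itinerary* of an orbit. All entropies below are those of itineraries.

**Theorem 1.** *If $r<1$, every orbit has an eventually constant itinerary and converges exponentially.*

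**Theorem 2.** *Let $d\le3$ and $p=4/(4-d)$. There are $c,C>0$, depending only on $a$, with the following property. Let $R\ge1$ and $L=R+2+|\gamma|/a$. If*
$$r\le1+cL^{-p},\tag{2}$$
*then every orbit starting in $K_R$ stays in $K_B$ with $B=CL^p$. The same holds on $\Lambda=\mathbb Z^d$ with $r=\|M\|-1$.*

**Theorem 3.** *Suppose that orbits on the torus starting in $K_R$ stay in $K_B$, as they do under (2).*

1. *The points of $K_R$ with a prescribed itinerary of length $T$ have volume at most $(12B)^\nu e^{-hT}$.*
2. *If $U\subset K_R$ has positive volume, the number $W_T(U)$ of itineraries of length $T$ starting in $U$ satisfies $T^{-1}\log W_T(U)\to h$.*
3. *For almost every initial point in $K_R$, every weak limit point of the empirical measures of its itinerary under the time shift has Kolmogorov–Sinai entropy $h$.*

Within the range (2), therefore, typical motion is chaotic if and only if $r>1$.

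**Theorem 4.** *Let $d\ge6$ and $\varepsilon=1/(12d)$. There are $\gamma$ and $R$, depending only on $d$, such that for every integer $J\ge4$ some torus with $\alpha_n\in[3/4,1]$ has $r=1+2/J^2$ and has unbounded orbits from a nonempty open subset of $K_R$.*

A restriction such as (2) is necessary in every dimension. Let $Q\varphi=-r\varphi$ with $\sum|\varphi_n|=1$, and put $s=\langle\varphi,y+\gamma M^{-1}\mathbf 1\rangle$. Then $|s'|\ge r|s|-\max\alpha_n$, and $|s|\ge R$ at some corner of $K_R$. So an open subset of $K_R$ escapes whenever $R(r-1)>\max\alpha_n$.

### 2.2 Local energy balance

The unstable modes change sign at every step, and each change of sign costs energy, much like dry friction. The global energy below is of a kind familiar from iterated neural networks [12], and localizing an energy by weights is standard for extended gradient systems [13]. In our case the dissipation degenerates at $r=1$, so the localization has to be adapted to that degeneracy.

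Put $P=2-M$. Suppose that
$$P+\tau=D^*D,\qquad \tau\ge0,$$
for a bounded operator $D:l^2(\Lambda)\to l^2(\mathcal E)$, where $\mathcal E$ is some index set. Let $\omega$ be a positive weight on $\Lambda$ and on $\mathcal E$, acting by multiplication, with $\Omega=\sum_{n\in\Lambda}\omega_n^2<\infty$. Suppose that $D_\pm=\omega^{\pm1}D\omega^{\mp1}$ are bounded. Then
$$\omega M\omega^{-1}=2+\tau-D_-^*D_+ .\tag{3}$$
For a bounded configuration $y$, write
$$v=y'-y,\qquad \zeta=\omega y,\qquad \xi=\omega v,\qquad b_n=|y_n'|-\sigma_ny_n'\ge0,$$
and define
$$V(y)=\Bigl(1+\frac\tau2\Bigr)\|\zeta\|^2-\frac12\|D_-\zeta\|^2-\sum_n\omega_n^2\bigl(\alpha_n|y_n|-\gamma y_n\bigr).$$

The increment of the quadratic part of $V$ is
$$(2+\tau)\langle\xi,\zeta\rangle+\Bigl(1+\frac\tau2\Bigr)\|\xi\|^2-\langle D_-\xi,D_-\zeta\rangle-\frac12\|D_-\xi\|^2 .$$
From $v=-My+F$ and (3),
$$(2+\tau)\langle\xi,\zeta\rangle=-\|\xi\|^2+\langle D_-\xi,D_+\zeta\rangle+\langle\xi,\omega F\rangle .$$
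Since $\sigma_ny_n=|y_n|$, the increment of the remaining part of $V$ is $-\langle\xi,\omega F\rangle-\sum\omega_n^2\alpha_nb_n$. Adding these gives the exact balance
$$V(y')-V(y)=\frac\tau2\|\xi\|^2-\frac12\|D_-\xi\|^2+\langle D_-\xi,(D_+-D_-)\zeta\rangle-\sum_n\omega_n^2\alpha_nb_n .\tag{4}$$
The flux term contains the same factor $D_-\xi$ as the dissipation. This is the reason for using $D_-$ in $V$.

*Proof of Theorem 1.* Take $\omega=1$, $\tau=0$ and $D=P^{1/2}$, where $P\ge1-r>0$. The quadratic part of $V$ is $\frac12\langle y,My\rangle$, so $V$ is bounded below. By (4), $V$ decreases by at least $\frac12(1-r)\|v\|^2$ at each step. Hence $v(k)\to0$, and
$$A\bigl(\sigma(k+1)-\sigma(k)\bigr)=v(k+1)-Qv(k)\to0 .$$
Thus $\sigma(k)$ is eventually constant. From then on the orbit follows one affine map, and $\|Q\|<1$. ∎

### 2.3 Confinement in dimensions one to three

In this subsection the constants depend only on $a$, and $L$ is as in Theorem 2.

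**Lemma.** *Let $\tau=20\kappa^2\le1$ and $P+\tau=D^*D$. Suppose that for every site $j$ there is a weight with $\omega_j=1$, with the same value of $\Omega$, and with*
$$\|D_\pm-D\|\le\kappa\|D\| .\tag{5}$$
*There are $c_*,C_*>0$ such that, if $\kappa^2L\sqrt\Omega\le c_*$, then orbits starting in $K_R$ stay in $K_B$ with $B=C_*L\sqrt\Omega$.*

*Proof.* Since $L\sqrt\Omega\ge1$, decreasing $c_*$ makes $\kappa$ as small as we need. From $P+\tau\ge0$ we get $\|M\|\le3$ and $\alpha_n\le3/2$. Also $\|D\|^2\le2+\tau-2a$. Put
$$Y=\|\zeta\|^2+L^2\Omega .$$

*Size of the energy.* For small $\kappa$ we have $\|D_-\|^2\le2+\tau-a$. So the quadratic part of $V$ lies between $\frac a2\|\zeta\|^2$ and $\frac32\|\zeta\|^2$. The remaining part has modulus at most
$$3L\sqrt\Omega\,\|\zeta\|\le\frac a4\|\zeta\|^2+\frac9aL^2\Omega .$$
Hence $E=V+10L^2\Omega/a$ satisfies
$$c_2Y\le E\le C_2Y,\qquad c_2\le1\le C_2 .\tag{6}$$

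*Dissipation.* By (3) and (5), $\|\omega M\omega^{-1}-M\|\le9\kappa\le a$. In particular $\|\xi\|^2\le CY$. Since $\|D_+-D_-\|\le4\kappa$, the balance (4) gives
$$E(y')-E(y)\le-\frac14\|D_-\xi\|^2-a\sum_n\omega_n^2b_n+C\kappa^2Y .\tag{7}$$

*Dissipation controls large amplitudes.* Let $u=M^{-1}Pv$. Since $y=M^{-1}(F-v)$,
$$y+y'=2M^{-1}F-u .$$
The matrix $M$ is strictly diagonally dominant with nonpositive off-diagonal entries, so $M^{-1}$ has nonnegative entries. Also $M\mathbf 1=2A\mathbf 1$. Hence every component of $2M^{-1}F$ has modulus at most $1+|\gamma|/a$. Using $|u_n|\le u_n^2+1$, we obtain
$$|y_n|+|y_n'|=b_n+\sigma_n(y_n+y_n')\le b_n+u_n^2+L .\tag{8}$$
Next, $(\omega M\omega^{-1})\,\omega u=(D_-^*D_+-\tau)\xi$, and $\omega M\omega^{-1}$ is within $a$ of $M\ge2a$. Therefore
$$a\|\omega u\|\le C\|D_-\xi\|+C\kappa\|\xi\| .$$
Together with (7) and (8), this yields
$$E(y')-E(y)\le-2c_1\sum_n\omega_n^2(|y_n|-L)_++C_1\kappa^2Y,\qquad 0<c_1\le1 .\tag{9}$$

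*Induction.* Set $B^2=10(C_2/c_2)L^2\Omega$, and take $c_*$ so small that $C_1\kappa^2\le c_1/(2B)$. If $y\in K_B$, then
$$y_n^2\le4L^2+2B(|y_n|-L)_+ ,$$
so the sum in (9) is at least $(Y-5L^2\Omega)/(2B)$. Consequently
$$E(y')\le E(y)-\frac{c_1}{2B}\bigl(Y-10L^2\Omega\bigr)\le(1-\theta)E(y)+\theta\cdot10C_2L^2\Omega,$$
where $\theta=c_1/(2BC_2)\le1$.

Consider the statement that $E\le10C_2L^2\Omega$ for the weights of all sites $j$. It holds on $K_R$, where $Y\le2L^2\Omega$. By (6) it implies $y_j^2\le\|\zeta\|^2\le B^2$ for every $j$. By the last inequality it then holds at the next step as well. ∎

For $\omega=1$ and $D=(P+\tau)^{1/2}$, the lemma shows that a torus of any dimension has a layer of bounded motion of width $c_*/(L\sqrt\nu)$. To remove the dependence on $\nu$ we need a local factorization.

*Proof of Theorem 2.* We may assume $c_*\le1/20$. Choose
$$\kappa^2=\bigl(c_*/(3L)\bigr)^p,\qquad\tau=20\kappa^2,$$
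and suppose that $r\le1+\kappa^2$. We shall satisfy the hypotheses of the lemma with $\Omega\le(2/\kappa)^d$. For $d\le3$ this gives
$$\kappa^2L\sqrt\Omega\le3L\kappa^{(4-d)/2}=c_*,\qquad B\le C_*c_*\kappa^{-2}\le CL^p,$$
as required.

*Small tori.* If $N\le1/\kappa$, take $\omega=1$ and $D=(P+\tau)^{1/2}$.

*Large tori.* If $N>1/\kappa$, extend the coefficients and the orbit periodically to $\mathbb Z^d$. We bound the extended operator $M$ by the usual IMS localization. Let $\chi$ be the normalized function proportional to $\prod_i\sin(\pi n_i/N)$ on $\{0,\dots,N\}^d$ and zero elsewhere, and let $\chi_j$ be its translates. For neighbours $m\sim n$ we have $\sum_j\chi_j(n)\chi_j(m)=\cos(\pi/N)$. Hence
$$\sum_j\langle\chi_jz,M\chi_jz\rangle=\langle z,Mz\rangle+\varepsilon\bigl(1-\cos(\pi/N)\bigr)\langle z,Sz\rangle .$$
The support of each $\chi_j$ embeds in the torus as an induced subgraph, so the left side is at most $(1+r)\|z\|^2$. Since $d\varepsilon\le3/2$, on $\mathbb Z^d$ we get
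$$\|M\|\le1+r+d\varepsilon\pi^2/N^2\le2+16\kappa^2 .$$
It remains to treat $\mathbb Z^d$ under this assumption.

*The infinite lattice.* We use the classical ground state representation. Let $\Theta=\operatorname{diag}((-1)^{|n|})$ and $H=\Theta(P+\tau)\Theta$. Then $4\kappa^2\le H\le3$, and the entries of $H$ between neighbours equal $-\varepsilon$. So $3-H$ has nonnegative entries, and
$$\phi=H^{-1}\delta_0=\sum_{i\ge0}3^{-i-1}(3-H)^i\delta_0$$
is strictly positive. It satisfies
$$H_{nn}=\varepsilon\sum_{m\sim n}\frac{\phi_m}{\phi_n}+\frac{\delta_{n,0}}{\phi_0}.$$
Let $\mathcal E$ consist of the edges and one extra index $*$, and define
$$(Dz)_{\{n,m\}}=\sqrt{\varepsilon\phi_m/\phi_n}\;z_n+\sqrt{\varepsilon\phi_n/\phi_m}\;z_m,\qquad (Dz)_*=z_0/\sqrt{\phi_0}.$$
Expanding $\|Dz\|^2$ shows that $D^*D=P+\tau$. Take
$$\omega_n=e^{-\kappa|n-j|},\qquad\omega_{\{n,m\}}=\sqrt{\omega_n\omega_m},\qquad\omega_*=\omega_0 .$$
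The entries of $D$ are nonnegative, and those of $D_\pm$ differ from them by factors $e^{\kappa/2}$, $e^{-\kappa/2}$ or $1$. This gives (5). Finally, $\Omega=(\coth\kappa)^d\le(2/\kappa)^d$. ∎

### 2.4 Entropy of the confined motion

We now prove Theorem 3.

*Part 1.* Let $z$ be the difference of two points of $K_R$ with the same itinerary of length $T$. At time $T$ their difference is $Q^Tz$, so both $\|z\|$ and $\|Q^Tz\|$ are at most $2B\sqrt\nu$. Let $\hat Q$ have the eigenvectors of $Q$ and the eigenvalues $\max(1,|\rho_s|^T)$. Then
$$\det\hat Q=e^{hT},\qquad\|\hat Qz\|^2\le8B^2\nu .$$
A ball of radius $\varrho\sqrt\nu$ in $\mathbb R^\nu$ has volume at most $(\sqrt{2\pi e}\,\varrho)^\nu$, and $\sqrt{16\pi e}<12$. Part 1 follows.

*Part 2.* Part 1 gives the lower bound. For the upper bound we use Buzzi's multiplicity argument [9]; see also [7,10].

Fix a block length $t$. For $k<t$ we have $y_n(k)=(Q^ky(0))_n+c$, where $c$ depends only on the preceding itinerary and so takes finitely many values. Choose $\delta>0$ so small that, for each pair $(k,n)$, at most one of these distinct affine functions has a zero in any given ball of radius $\delta$.

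On such a ball, the itinerary of length $t$ is determined by the signs of at most $t\nu$ affine functions. These have at most $(2t\nu+1)^\nu$ sign patterns, zeros included. For each itinerary, the image at time $t$ lies in an ellipsoid with semiaxes $\delta|\rho_s|^t$. This ellipsoid is covered by $C_\nu e^{ht}$ balls of radius $\delta$, with $C_\nu$ depending only on $\nu$. Iterating, we find for every bounded set $U$ that
$$\limsup_{T\to\infty}\frac1T\log W_T(U)\le h+\frac1t\log\bigl(C_\nu(2t\nu+1)^\nu\bigr).$$
Letting $t\to\infty$ proves part 2.

*Part 3.* A limit measure $\mu$ gives weight only to blocks generated from $K_B$. By the upper bound just proved, its entropy is at most $h$.

Suppose its entropy is less than $h$. Then there are a length $t$, a rational $h'<h$, and a strictly positive rational probability vector $q$ on blocks of length $t$, such that
$$-\sum_w\mu[w]\log q(w)<th' .$$
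Let $w_k$ be the block of the itinerary beginning at time $k$. For infinitely many $T$ there is then a residue $j$ modulo $t$ with
$$\prod_{k<T,\ k\equiv j}q(w_k)>e^{-h'T}.$$
These blocks are disjoint, and the products sum to one over all choices of blocks. So the first $T$ symbols have at most $t\,2^{t\nu}e^{h'T}$ possible values. By part 1, the corresponding initial points have volume $O(e^{-(h-h')T})$. The Borel–Cantelli lemma, applied to each of the countably many triples $(t,q,h')$, completes the proof. ∎

### 2.5 Escape in high dimensions

We prove Theorem 4 by arranging the defects along a tree. The tree collects small oscillations from the surrounding medium and delivers them to its root. Constants here depend only on $d$.

*The tree.* Choose a set $\mathcal B$ of 12 vectors in $\{0,1\}^4\times\{0\}^{d-4}$, and put
$$X_j=\Bigl\{\sum_{i=j}^{J-1}2^i\beta_i:\ \beta_i\in\mathcal B\Bigr\},\qquad0\le j\le J .$$
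Thus $X_J=\{0\}$ and $X_j$ has $12^{J-j}$ points. For $j\ge1$, join each $x\in X_j$ to the points $x+2^{j-1}\beta$, $\beta\in\mathcal B$, by shortest lattice paths. At a given level, paths from different $x$ lie in disjoint cubes.

Let $\Gamma_j$ be the set of sites on these paths, and add to $\Gamma_J$ the core $\mathcal C=\{0,\dots,J\}^d$. Then $\#\Gamma_j\le C\,12^{J-j}2^j$. Define on $\mathbb Z^d$
$$\phi_n=\max\Bigl\{1,\ \max_{1\le j\le J}5^j2^{-\operatorname{dist}(n,\Gamma_j)}\Bigr\},\qquad Z=\{n:\phi_n>1\}.$$
Neighbouring values of $\phi$ differ by a factor of at most 2, the set $Z$ is finite, and $\phi=5^J$ on $\mathcal C$. Moreover
$$\sum_{n\in Z}\phi_n\le C\sum_j5^j\,12^{J-j}2^j\le C\,12^J .\tag{10}$$

*Its resistance.* Give the edge $\{n,m\}$ the conductance $\varepsilon\phi_n\phi_m$, and let $\mathcal R(n)$ be the effective resistance from $n$ to infinity. By Thomson's principle [14, Ch. 2], $\mathcal R(n)$ is at most the energy of any unit flow from $n$ to infinity.

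Send a unit flow from $0$ down the tree, dividing it equally at each branching. At level $j$ it uses at most $C\,12^{J-j}2^j$ edges. Each carries at most $12^{j-J}$ and has conductance at least $\varepsilon25^j$. So the energy at level $j$ is at most $C\,12^{-J}(24/25)^j$.

From each $x\in X_0$, continue with $12^{-J}$ times the unit current of the uniform lattice. The Green function of that lattice is $O((1+|x|)^{2-d})$, and a ball of radius $2^j$ contains at most $C\,12^j$ points of $X_0$. Since $d\ge6$, this part has energy at most
$$C\,12^{-2J}\sum_{x,x'\in X_0}(1+|x-x'|)^{-4}\le C\,12^{-J}\sum_{j\ge0}(12/16)^j .$$

Any point of $\mathcal C$ is joined to $0$ by a path of resistance at most $CJ\,25^{-J}$. Adding the square roots of all these energies gives $\mathcal R(n)\le C\,12^{-J}$ on $\mathcal C$. With (10),
$$\mathcal R(n)\sum_{m\in Z}\phi_m\le C_0\qquad(n\in\mathcal C),\tag{11}$$
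where $C_0$ does not depend on $J$.

*The medium.* Put $\eta=2/J^2$, $\ell=2C_0+3$, $\gamma=-4\ell$, $R=5\ell$, and
$$2\alpha_n=2+\eta-2d\varepsilon-\varepsilon\sum_{m\sim n}\phi_m/\phi_n .$$
Then $3/4\le\alpha_n\le1$. Define
$$\tilde Q=-\Theta Q\Theta=2A+2d\varepsilon-1+\varepsilon S,\qquad Q_0=\tilde Q-\eta .$$
The matrix $Q_0$ has nonnegative entries, its diagonal entries are at least $2/3$, and $Q_0\phi=\phi$.

*A lower solution.* Define
$$\psi(0)=\ell\,\mathbf 1_{Z^c},\qquad\psi(k+1)=Q_0\psi(k)-2\cdot\mathbf 1_Z .$$
Then $\psi(k)\le\ell\phi$, so $\psi(k)\le\ell$ outside $Z$.

The matrix $\Pi=\phi^{-1}Q_0\phi$ is the transition matrix of a reversible walk with the conductances above and with loops. This walk is transient by (11). Its Green function has the form $\sum_k\Pi^k(n,m)=g(n,m)\phi_m^2$, where $g(n,m)\le g(n,n)=\mathcal R(n)$ [14, Ch. 2]. Hence
$$\frac{\psi_n(k)}{\phi_n}=\ell\,(\Pi^k\mathbf 1_{Z^c})_n-2\sum_{i<k}(\Pi^i\phi^{-1}\mathbf 1_Z)_n\ge\ell\,(\Pi^k\mathbf 1_{Z^c})_n-2C_0\qquad(n\in\mathcal C).$$
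The right side tends to 3 by transience. So at some time $T$ we have $\psi(T)\ge5^J$ on $\mathcal C$.

For $k\le T$, both $\phi$ and $\psi(k)$ are constant outside a finite box. We may therefore regard them as functions on a large torus with $N$ even, where they satisfy the same equations. On this torus $\tilde Q\phi=(1+\eta)\phi$, so $r=1+\eta$ by the Perron–Frobenius theorem.

*Comparison with the true orbit.* Since $3/2\le M\mathbf 1\le2$, the fixed point $y^*=\frac12\mathbf 1+4\ell M^{-1}\mathbf 1$ satisfies $2\ell\le y^*_n\le3\ell$. Put $z(k)=(-1)^k\Theta\,(y(k)-y^*)$. By (1),
$$z_n(k+1)=(\tilde Qz(k))_n+(-1)^{k+|n|}\,2\alpha_n\mathbf 1_{\{y_n(k)<0\}} .$$
The last term can be negative only if $z_n(k)>y_n^*$. Hence
$$z(k+1)\ge\tilde Qz(k)-2\cdot\mathbf 1_{\{z(k)>2\ell\}} .\tag{12}$$

Start in the open set $\ell<z_n(0)<2\ell$, which lies in $K_R$. Since $\tilde Q_{nn}\ge2/3$ and $\ell\ge3$, inequality (12) keeps $z\ge0$. For $k<T$ it then gives
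$$z(k+1)-\psi(k+1)\ge Q_0\bigl(z(k)-\psi(k)\bigr)+2\cdot\mathbf 1_Z-2\cdot\mathbf 1_{\{z(k)>2\ell\}} .$$
If $z(k)\ge\psi(k)$, the right side is nonnegative. Indeed, when $n\notin Z$ and $z_n>2\ell$, we have $z_n-\psi_n>\ell$, and $\frac23\ell\ge2$. By induction, $z(T)\ge5^J$ on $\mathcal C$.

*Escape.* Let $\chi=\prod_i\sin(\pi n_i/J)$ on $\mathcal C$ and zero elsewhere. Since $\phi$ is constant on $\mathcal C$,
$$\tilde Q\chi\ge\bigl(1+\eta-2d\varepsilon(1-\cos(\pi/J))\bigr)\chi\ge(1+J^{-2})\chi .$$
By (12) and $z\ge0$, the average $\bar z=\langle\chi,z\rangle/\langle\chi,\mathbf 1\rangle$ obeys
$$\bar z(k+1)\ge(1+J^{-2})\,\bar z(k)-2 .$$
Since $\bar z(T)\ge5^J>2J^2$, it tends to infinity. ∎

### 2.6 Periodic, single and random defects

The layer (2) does not shrink as $N$ grows. We can therefore let $N\to\infty$ at fixed parameters, and known spectral formulas become statements about the entropy of typical motion. Below, $N$ is even and (2) holds. The boundary is approached by shifting $\alpha$ and $\beta$ together, with the other parameters fixed.

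*Alternating chain.* The eigenvalues found in [6] are the values at $\theta=2\pi s/N$, $1\le s\le N/2$, of
$$\rho_\pm(\theta)=1-2\varepsilon-\alpha-\beta\pm\sqrt{(\alpha-\beta)^2+4\varepsilon^2\cos^2\theta}.$$
Near the boundary only $\rho_-$ contributes to $h$. Expanding it at $\theta=0$ and $\theta=\pi$ gives, as $r\downarrow1$,
$$\lim_{N\to\infty}\frac hN=\frac1{2\pi}\int_0^\pi\log^+|\rho_-|\,d\theta\ \sim\ \frac{\sqrt2\,\bigl[(\alpha-\beta)^2+4\varepsilon^2\bigr]^{1/4}}{3\pi\varepsilon}\,(r-1)^{3/2}.$$

*A single defect.* Let $d=1$, with $\alpha_0=\beta>\alpha$ and all other slopes equal to $\alpha$. As in the standard impurity problem, $\tilde Q$ has the positive eigenvector $\cosh\bigl(\theta(n-N/2)\bigr)$, $0\le n\le N$. Substitution gives
$$r=2\alpha+2\varepsilon-1+2\varepsilon\cosh\theta,\qquad\varepsilon\sinh\theta\,\tanh(N\theta/2)=\beta-\alpha .$$
As $N\to\infty$, the onset of chaos tends to the surface
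$$\alpha+\varepsilon+\sqrt{\varepsilon^2+(\beta-\alpha)^2}=1 .$$
If $\alpha+2\varepsilon\le1$, rank one interlacing allows at most one unstable eigenvalue, and the entropy is exactly $\log^+r$.

*Random defects.* Let $d\le3$, and let the $\alpha_n$ independently take two values $\alpha<\beta$ with fixed positive probabilities. Put $\eta=2\beta+4d\varepsilon-2$. Every sample has $r\le1+\eta$, so Theorems 2 and 3 apply to all samples when $\eta$ is small.

The operator $1+\eta-\tilde Q=\varepsilon(2d-S)+2(\beta-A)$ is the Anderson–Bernoulli Hamiltonian. Let $\mathcal N$ be its integrated density of states. Almost surely
$$\frac h\nu\to\bar h=\int_{[0,\eta]}\log(1+\eta-\lambda)\,d\mathcal N(\lambda),$$
and
$$\log(1+\eta/2)\,\mathcal N(\eta/2)\le\bar h\le\eta\,\mathcal N(\eta).$$
The Lifshitz tail theorem [15] states that $\log|\log\mathcal N(\lambda)|/\log\lambda\to-d/2$ as $\lambda\downarrow0$. Therefore
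$$\bar h=\exp\bigl(-\eta^{-d/2+o(1)}\bigr)\qquad(\eta\downarrow0).$$

## 3 Conclusions

For every arrangement of defects, the surface $r=1$ separates convergent motion from bounded chaotic motion. In dimensions one to three the chaotic layer has a width independent of the lattice size, and almost every orbit in it has entropy $\sum_s\log^+|\rho_s|$. In dimensions six and higher, suitably placed defects destroy this uniformity.

The way chaos sets in depends on the defects. The entropy is linear in $r-1$ for a single defect, its density follows a power law for the alternating chain, and its density has an essential singularity for a random medium.

Our arguments do not decide whether a uniform layer exists for $d=4,5$, and they do not determine the best exponent in (2). They also do not address the number or the mixing properties of the limiting measures.
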